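\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\X{{\mathbb X}}
\def\eps{\varepsilon}
\def\ord{{\rm ord}}
\def\Gal{{\rm Gal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Algebraic curves $U(y)=A^{\circ n}(x_0)$ and arithmetic of orbits]
{Algebraic curves $U(y)=A^{\circ n}(x_0)$ and arithmetic of orbits in $(\P^1)^N$ over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the function field of a complex curve, $A$ an endomorphism of $(\P^1)^N$ given by non-special rational functions over $K$, and $x_n=A^{\circ n}(x_0)$ a Zariski dense orbit whose coordinates have unbounded degrees. For an arbitrary finite covering $U:Y\to(\P^1)^N$, we show that the least genus of a component of the curve $U(y)=x_n$ grows exponentially, unless $U$ is a compositional left factor of $A^{\circ l}\circ\theta_A$, where $\theta_A$ is a Galois covering determined by $A$. We deduce, for such maps and in every dimension, the arithmetic dynamical Mordell--Lang statement proposed by Cahn, Jones, and Spear. The proof establishes $abc$ and gcd estimates of Vojta's type along the orbit, with no exceptional set of indices.
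\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the field of meromorphic functions on a compact Riemann surface $R$. Let $A_1,\dots,A_N\in K(z)$ have degrees $d_1,\dots,d_N\geq2$, and let $A=(A_1,\dots,A_N)$ act coordinatewise on $\X=(\P^1)^N$. For $x_0\in\X(K)$, we write
$$x_n=(x_{1,n},\dots,x_{N,n})=A^{\circ n}(x_0).$$
The subject of this paper is the following problem.

\begin{problem}\label{pr}
For which finite surjective morphisms $U:Y\to\X$, defined over $K$, do the algebraic curves
\begin{equation}\label{cur} U(y)=x_n\end{equation}
have components of bounded genus for infinitely many $n$?
\end{problem}

The components of \eqref{cur} are the curves with function fields $K(y)$, $y\in U^{-1}(x_n)$. For example, if $K=\C(t)$, we are dealing with plane curves of the form
$$F\bigl(t,A_1^{\circ n}(a_1(t)),\dots,A_N^{\circ n}(a_N(t)),y\bigr)=0.$$
For $N=1$, $x_0=t$, and $A$, $U$ with constant coefficients, these are the curves $A^{\circ n}(t)-U(y)=0$, for which the problem was solved by Pakovich \cite{pak}.

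The problem has an arithmetic origin. Cahn, Jones, and Spear \cite{cjs} conjectured that, over a finitely generated field $K$ of characteristic zero, an orbit in $\P^1(K)$ visits a value set $U(Y(K))$ along finitely many arithmetic progressions. Pakovich \cite{pak} proved this for rational functions $U$ over number fields, and Hyde and Zieve proved it in general (see \cite{cjs}). The authors of \cite{cjs} also asked what happens in higher dimensions. They suggested that infinitely many visits should force a functional relation such as $A^{\circ l}=U\circ V$. Their heuristic replaces the Faltings theorem by the Bombieri--Lang conjecture for the fiber products of $U$ and $A^{\circ n}$. When $U$ is a closed embedding, the question is the usual dynamical Mordell--Lang conjecture \cite{book}, which for maps of $\X$ is proved in the recent preprint \cite{zh}. Here we treat coverings, without any hypothesis of Bombieri--Lang type.

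We need some terminology. A rational function of degree at least two is {\it special} if, over an algebraically closed field, it is a Latt\`es map or is conjugate to $z^{\pm m}$ or $\pm T_m$. We say that $U$ is a {\it compositional left factor} of a morphism $W:\X\to\X$ if $W=U\circ V$ for some morphism $V:\X\to Y$ defined over $\overline K$. Every non-special $A_i$ determines a Galois covering $\theta_{A_i}:\P^1\to\P^1$, which has degree one unless $A_i$ is a generalized Latt\`es map (see Section \ref{s2}). We set $\theta_A=(\theta_{A_1},\dots,\theta_{A_N})$.

We call the pair $(A,x_0)$ {\it admissible} if
\begin{enumerate}
\item[(i)] none of the functions $A_i$ is special,
\item[(ii)] for every $i$, the heights (that is, the degrees) of the $x_{i,n}$ are unbounded,
\item[(iii)] the orbit of $x_0$ is Zariski dense in $\X$.
\end{enumerate}
By Baker's theorem \cite{bak}, condition (ii) only excludes coordinates that are preperiodic, or that become constant together with $A_i$ after a conjugation. Throughout the paper,
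$$d=\max_i d_i,\qquad \delta=\min_i d_i,$$
and $g_n$ denotes the least genus of a component of \eqref{cur}. Our main result solves Problem \ref{pr}.

\begin{theorem}\label{t1}
Let $(A,x_0)$ be admissible, and let $U:Y\to\X$ be a finite surjective morphism. If $U$ is a compositional left factor of $A^{\circ l}\circ\theta_A$ for some $l\geq0$, then the sequence $g_n$ is bounded. Otherwise, there exists $c>0$ such that $g_n\geq c\,\delta^n$ for all sufficiently large $n$.
\end{theorem}

The maps $A^{\circ l}\circ\theta_A$ are branched only along fibers of the coordinate projections. Thus, the genus grows exponentially as soon as the branch divisor of a normal covering has any other component.

Theorem \ref{t1} yields the following answer to the question of Cahn, Jones, and Spear. As usual, a single integer counts as an arithmetic progression.

\begin{theorem}\label{t2}
Let $K$ be a function field of one variable over any field of characteristic zero, and let $(A,x_0)$ satisfy {\rm(i)} and {\rm(ii)}. Then for every finite $K$-morphism $U:Y\to\X$ the set
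\begin{equation}\label{ret}\{n\geq0:\ x_n\in U(Y(K))\}\end{equation}
is a finite union of arithmetic progressions. If, in addition, {\rm(iii)} holds and no $A_i$ is a generalized Latt\`es map, then this set is finite or has finite complement.
\end{theorem}

\begin{corollary}\label{c1}
Let $K$ be a finitely generated field of characteristic zero. Assume that no $A_i$ is special and that no pair $(A_i,x_{i,0})$ is conjugate over $\overline K$ to a pair defined over $\overline\Q$. Then for every finite $K$-morphism $U:Y\to\X$ the set \eqref{ret} is a finite union of arithmetic progressions.
\end{corollary}

Our method uses a derivation of $K$, and says nothing about orbits defined over $\overline\Q$.\footnote{Proofs of versions of Vojta's conjecture for points of bounded degree were announced in December 2026 (see \cite{ann}). Nothing below depends on them.} Its central step is the following pair of estimates, of the kind predicted by Vojta's conjectures over function fields. For $v\in R$ and $f\in K$, we denote by $v(f)$ the order of $f$ at $v$, and we write $a^{\pm}=\max\{\pm a,0\}$.

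\begin{theorem}\label{t3}
Let $(A,x_0)$ be admissible, with coordinates chosen so that every $A_i$ conjugate to a polynomial is a polynomial. Let $F,G\in K[X_1,\dots,X_N]$ be non-zero.
\begin{enumerate}
\item If $F$ and $G$ are coprime, then
$$\sum_{v\in R}\min\bigl\{v(F(x_n))^+,\,v(G(x_n))^+\bigr\}=o(d^n).$$
\item If $F$ is squarefree and each of its irreducible factors depends on at least two variables, then
$$\sum_{v\in R}\bigl(v(F(x_n))-1\bigr)^+=o(d^n).$$
\end{enumerate}
\end{theorem}

Statements of this kind are known in the presence of a group structure. For tori, see the gcd estimates of Ailon and Rudnick \cite{ar} and of Corvaja and Zannier \cite{cz}, the toric Bertini theorem \cite{fmz}, and the work of Guo, Sun, and Wang on Pisot's conjecture \cite{gsw}. For abelian varieties, see \cite{gao}. In dynamics, multiple zeros along an orbit in $\P^1$ are controlled by the $abc$ theorem \cite{gnt}. Common zeros of iterates are studied in \cite{ht}, \cite{nz}, \cite{yz}, and a gcd bound for two orbits is derived from Vojta's conjecture in \cite{hu}.

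The principle that inequalities of Vojta's type can fail only on solutions of differential equations comes from the theory of jet differentials (see \cite{dem}, and \cite{nwy} for subvarieties of codimension two). The usual obstacle is that these solutions are hard to control. We show that an admissible orbit satisfies any given algebraic differential equation only finitely many times. The representation $x_n=A^{\circ k}(x_{n-k})$ then allows us to construct the required equations by linear algebra.

The second section collects known results. In the third section we prove the statement on differential equations, and in the fourth we deduce Theorem \ref{t3}. In the fifth section we prove Theorem \ref{t1}, using the results of \cite{pak} for the fibers of a coordinate projection. The last section contains the proofs of Theorem \ref{t2} and Corollary \ref{c1}, and two examples.

\section{Rational functions and heights}\label{s2}

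\subsection{Special and generalized Latt\`es maps}
In this subsection, $A$ is a single rational function of degree at least two. By the Lefschetz principle, the algebraic statements below hold over any algebraically closed field of characteristic zero.

Consider functions $\nu:\P^1\to\mathbb N$, equal to one outside a finite set, which define good orbifolds and satisfy
$$\nu(A(z))=\nu(z)\gcd\bigl(\deg_zA,\nu(A(z))\bigr),\qquad z\in\P^1.$$
If there is such a function $\nu\not\equiv1$, then $A$ is called a {\it generalized Latt\`es map}. All special functions are generalized Latt\`es maps. For non-special $A$, there is a largest such $\nu$ with respect to divisibility. The universal covering of the corresponding orbifold is a rational Galois covering $\theta_A$, unique up to right composition with a M\"obius transformation (see \cite[Section 2]{pak}).

\begin{theorem}[Pakovich]\label{P}
Let $A$ be non-special.
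\begin{enumerate}
\item There is a rational function $B$, which is not a generalized Latt\`es map, such that $A\circ\theta_A=\theta_A\circ B$ {\rm(\cite[Theorem 4.14]{inv})}.
\item Assume that $A$ is not a generalized Latt\`es map. Let $W:C\to\P^1$ be a covering whose fiber products with the iterates $A^{\circ m}$, $m\geq1$, have components of bounded genus. Then $W$ is a compositional left factor of an iterate of $A$ {\rm(\cite[Theorem 3.3]{pak})}.
\end{enumerate}
\end{theorem}

Iterates of a non-special function, and rational functions semiconjugate to it, are non-special \cite{mil}. Let $\nu^*(c)\in\mathbb N\cup\{\infty\}$ be the least common multiple of the numbers $\deg_zA^{\circ m}$ over all $m$ and $z$ with $A^{\circ m}(z)=c$. By the classification of maps with parabolic orbifold (\cite[\S9]{dh}, \cite{mil}), a non-special function satisfies
\begin{equation}\label{hyp}\sum_c\left(1-\frac1{\nu^*(c)}\right)>2.\end{equation}

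A point is {\it exceptional} if its backward orbit is finite. A non-special function has at most one exceptional point, and is a polynomial if this point is $\infty$. If $c$ is not exceptional, then by \cite[Lemma 3.52]{sil}
\begin{equation}\label{mult}\max_{A^{\circ k}(z)=c}\deg_zA^{\circ k}=o\bigl((\deg A)^k\bigr).\end{equation}

\begin{theorem}\label{R}
Let $A\in\C(z)$ be non-special.
\begin{enumerate}
\item A Poincar\'e function of $A$ at a repelling fixed point satisfies no algebraic differential equation over $\C(z)$ {\rm(Ritt \cite{ritt})}.
\item The exponents $\frac1m\log|(A^{\circ m})'(z)|$ of the repelling periodic points $z$ of $A$, where $m$ is the period, take infinitely many values {\rm(}a special case of the main result of {\rm\cite{jxz})}.
\end{enumerate}
\end{theorem}

\subsection{Heights}
We return to the notation of the introduction. Until the end of Section \ref{s5}, the pair $(A,x_0)$ is admissible. For $f\in K$, we set $h(f)=\deg f=\sum_vv(f)^-$. For $f$ in a finite extension $K'$, we set $h(f)=\deg f/[K':K]$. Condition (ii) gives $h(x_{i,n})\asymp d_i^n$. In particular, there is a constant $C_0$ such that, for every $k$ and all large $n$,
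\begin{equation}\label{ht} h(x_{i,n-k})\leq C_0\,d_i^{-k}d^n.\end{equation}

For distinct $x,c\in\P^1(K)$, let $\lambda_v(x,c)$ be the intersection number over $v$ of their graphs in $R\times\P^1$. Thus, $\sum_v\lambda_v(x,c)=h(x)+h(c)$. Yamanoi's theorem \cite[Theorem 2]{yam} states that, for distinct $c_1,\dots,c_q\in\P^1(K)$ and $\eps>0$, all $x\in\P^1(K)\setminus\{c_1,\dots,c_q\}$ satisfy
\begin{equation}\label{Y}\sum_{j=1}^q\sum_{v\in R}\bigl(\lambda_v(x,c_j)-1\bigr)^+\leq(2+\eps)h(x)+O(1).\end{equation}

We say that a sequence of finite sets $S_n\subset R$ is {\it small} if $|S_n|=o(d^n)$.

\begin{lemma}\label{one}
If $S_n$ is small and $\rho\in K(z)$ has no pole at an exceptional point of $A_i$, then $\sum_{v\in S_n}v(\rho(x_{i,n}))^-=o(d^n)$.
\end{lemma}

\begin{proof}
The statement is unaffected by finite extensions of $K$. Hence it is enough to bound $\sum_{S_n}\lambda_v(x_{i,n},c)$ for a non-exceptional $c$, and for any fixed $k$ we may assume that the points $a$ with $A_i^{\circ k}(a)=c$ are defined over $K$. Let $e_k$ be the largest local degree of $A_i^{\circ k}$ at these points. By \eqref{Y},
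$$\sum_{v\in S_n}\lambda_v(x_{i,n},c)\leq e_k\sum_a\sum_{v\in S_n}\lambda_v(x_{i,n-k},a)+O(1)\leq e_k\bigl(d_i^k|S_n|+3h(x_{i,n-k})\bigr)+O(1).$$
After division by $d^n$, the upper limit of the right side is at most $3C_0e_kd_i^{-k}$. This tends to zero with $k$ by \eqref{mult}.
\end{proof}

\section{Orbits and algebraic differential equations}

Fix a non-constant $t\in K$, and write $f'=df/dt$. A {\it differential polynomial} is a polynomial over $K$ in the variables $X_i^{(j)}$, $1\leq i\leq N$, $j\geq0$. The goal of this section is the following statement.

\begin{theorem}\label{gen}
If $P$ is a non-zero differential polynomial, then $P(x_n)\neq0$ for all sufficiently large $n$.
\end{theorem}

In particular, a proper subvariety of $\X$ contains only finitely many points $x_n$.

\subsection{Passing to an arithmetic progression}
We use $p$-adic interpolation and local normal forms, as in \cite{gap} and \cite{book}. In general, attracting cycles leave open the possibility of a very sparse infinite set of zeros. We rule it out by varying the absolute value of a local parameter on $R$.

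\begin{proposition}\label{ap}
If a differential polynomial $P$ vanishes at $x_n$ for infinitely many $n$, then it does so for all $n$ in an infinite arithmetic progression.
\end{proposition}

\begin{proof}
{\it Step 1. Choice of a local ring.} After extending $K$ and conjugating, we may assume that all critical points of the $A_i$ are defined over $K$, and that each $A_i$ either has constant coefficients or is not isotrivial. In the second case, every critical point is preperiodic or has an orbit of unbounded height \cite{bak}. Let $\Gamma_i$ be the finite set consisting of the critical points of $A_i$ and the orbits of the preperiodic ones.

All our data are defined over a finitely generated ring $\Lambda\subset\C$. Localizing $\Lambda$ and embedding it in $\Z_p$ for a suitable $p>d$ (see \cite{cas}), we may assume the following. The curve $R$ reduces to a smooth geometrically connected curve $\overline R$ over $\F_p$, on which $dt\neq0$. The reduction of $A_i$ has degree $d_i$, and the points of $\Gamma_i$ remain distinct. Finally, those of the orbits of $x_{i,0}$ and of the critical points that have unbounded height keep this property. To ensure the last condition, recall that $h(A_i(x))\geq d_ih(x)-C$ in any characteristic, with $C$ depending only on $d_i$ and on the heights of the coefficients. Hence it suffices to preserve the height of one sufficiently high point of each orbit.

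Choose a closed point $b\in\overline R$ whose degree is a large prime $\ell$. The completed local ring of our model of $R$ at $b$ is $\mathcal R=\mathfrak o[[\tau]]$, where $\mathfrak o$ is unramified over $\Z_p$ and $\tau-t\in\mathfrak o$. Let $\mathfrak m$ be its maximal ideal. For large $\ell$, the coefficients of $P$ belong to $\mathcal R$, each $A_i$ is an endomorphism of $\P^1_{\mathcal R}$, and the points of $\Gamma_i$ are distinct modulo $\mathfrak m$.

Modulo $\mathfrak m$, the orbit of $x_{i,0}$ falls into a cycle. In a local coordinate $w$ at a point of this cycle, the first return map is a series $g\in\mathcal R[[w]]$ with $g(0)\in\mathfrak m$. We claim that, for a suitable choice of $w$, one of the following holds:
\begin{enumerate}
\item[(a)] the derivative of $g$ at $w=0$ is a unit;
\item[(b)] $g=\lambda w+\cdots$, where $\lambda\in\mathfrak m$ and $p\nmid\lambda$;
\item[(c)] $g=cw^e+\cdots$, where $c$ is a unit, $e\geq2$, and $p\nmid e$.
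\end{enumerate}
If $A_i$ has constant coefficients, then $x_{i,0}(b)$ and all its iterates have degree $\ell$ over $\F_p$, because $\ell$ exceeds $d_i$ and $\deg x_{i,0}$. The critical points are defined over $\F_p$, so (a) holds. Now let $A_i$ be non-isotrivial, and assume that (a) fails. Then $g$ has a unique fixed point in $\mathfrak m$, which we move to $0$. Suppose that its multiplier is divisible by $p$. Then some critical point is periodic over $\mathcal R/p$, and so it is preperiodic over $K$. As the points of $\Gamma_i$ are distinct modulo $\mathfrak m$, this critical point is periodic, and the local degrees along its cycle do not change modulo $\mathfrak m$. This gives (c).

{\it Step 2. Expansions.} Let $\mathcal A$ be the Banach algebra of analytic functions on an annulus $r_1\leq|\tau|\leq r_2$ in $\C_p$, where $r_1<r_2<1$ belong to $|\C_p^*|$ and are close to $1$. We call a sequence $y_s\in\mathcal A$ {\it expandable} if for large $s$
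$$y_s=\sum_{\beta\in\Z_{\geq0}^{r+1}}\phi_\beta(\tau,s)\,\tau^{\beta_0s+\beta_1e_1^s+\dots+\beta_re_r^s},$$
where $e_j\geq2$ are distinct integers congruent to $1$ modulo $p$, and the $\phi_\beta$ belong to the Tate algebra $\mathcal A\langle s\rangle$ and satisfy $\|\phi_\beta\|\leq C^{1+|\beta|}$. Expandable sequences form an $\mathcal A$-algebra. It is closed under $d/d\tau$ and under restriction to arithmetic progressions.

We show that the coordinate $w_s=g^{\circ s}(w_0)$ of our orbit is expandable on every residue class modulo a suitable integer. In case (a), some iterate of $g$ is as close to the identity as we wish on the polydisc $|\tau|,|w|\leq r_2$. By \cite{poo}, $w_s$ is then given on each class by an element of $\mathcal A\langle s\rangle$.

For the other cases, observe that a fixed $f\in\mathcal R$ with $p\nmid f$ has, for $r_1$ close to $1$, the form $\tau^j\zeta(1+\phi)$, where $\zeta$ is a root of unity and $\|\phi\|<1$. Here $j\geq1$ if $f\in\mathfrak m$, and $j=0$ otherwise. The powers of $f/\tau^j$ depend analytically on the exponent in each residue class modulo a suitable integer. In case (b), $\lambda$ is invertible in $\mathcal A$, and the Koenigs linearization gives $w_s=\Psi(\kappa\lambda^s)$ for large $s$. Here $\kappa\in\mathcal A$, and $\Psi$ is a series over $\mathcal A$ with positive radius of convergence. In case (c), the B\"ottcher coordinate is defined over $\mathcal R$ since $p\nmid e$, and
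$$w_s=\Psi\bigl(c^{(e^s-1)/(e-1)}\kappa^{e^s}\bigr),\qquad\Psi\in\mathcal R[[w]],\quad\kappa\in\mathfrak m.$$
Moreover, $p\nmid\kappa$, because $x_{i,0}$ is not preperiodic modulo $p$. In both cases $w_s$ has the required form.

Rewriting $P$ in the local coordinates and clearing denominators, we are reduced to showing that an expandable sequence with infinitely many zero terms is eventually zero.

{\it Step 3. Variation of $|\tau|$.} Let $y_s=0$ for $s=s_1<s_2<\dots$. We may assume that $s_j\to\sigma$ in $\Z_p$ and $s_j\neq\sigma$. Expanding in $s-\sigma$, we write
$$y_s=\sum_\beta\psi_\beta(\tau)z^\beta,\qquad z=(s-\sigma,\tau^s,\tau^{e_1^s},\dots,\tau^{e_r^s}),\qquad\|\psi_\beta\|\leq C^{1+|\beta|}.$$
Suppose that not all $\psi_\beta$ vanish. Let $I$ be the finite set of minimal elements of $\{\beta:\psi_\beta\neq0\}$ for the coordinatewise order. Choose more than $|I|^2$ points $\tau$ of the annulus, with distinct absolute values, at which no $\psi_\beta$, $\beta\in I$, vanishes.

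At each of these points $z\to0$ along $s_j$, so the sum of the terms with $\beta\notin I$ is $o(\max_I|z^\beta|)$. Since $y_{s_j}=0$, for large $j$ two terms with distinct indices $\beta,\beta'\in I$ have the same absolute value. For infinitely many $j$, one and the same pair $\beta,\beta'$ occurs at two fixed points $\tau$. Writing $\beta-\beta'=(\gamma,\gamma_0,\dots,\gamma_r)$, we see that
$$\gamma\log|s_j-\sigma|+(\gamma_0s_j+\gamma_1e_1^{s_j}+\dots+\gamma_re_r^{s_j})\log|\tau|$$
is independent of these $j$ for two different values of $|\tau|$. Hence both summands are bounded, which forces $\beta=\beta'$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{gen}}
We first observe that a coordinate $x_{i,n}$ cannot satisfy a first order equation $G(X,X')=0$ for infinitely many $n$. Otherwise, taking $G$ irreducible, we would obtain infinitely many algebraic leaves of the foliation $dX=X'dt$ on the surface $G=0$. By Jouanolou's theorem \cite{jou}, the foliation would have a rational first integral. The degrees of the solutions would then be bounded, contrary to $h(x_{i,n})\to\infty$.

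Suppose now that the theorem fails. Among the irreducible $P$ vanishing at infinitely many $x_n$, choose one with minimal $\sum r_i$. Here $r_i$ is the order of $P$ in $X_i$, and $r_i=-1$ if $X_i$ does not occur. Dropping the coordinates that do not occur, we may assume that all $r_i\geq0$. By Proposition \ref{ap}, $P$ vanishes along a progression with some difference $q$. As $A$ is finite, the corresponding part of the orbit is Zariski dense, so $P$ involves at least one derivative.

Any differential polynomial of orders at most $r_i$ that vanishes at infinitely many terms of this progression is divisible by $P$. Indeed, otherwise its resultant with $P$ with respect to $X_1^{(r_1)}$ would contradict minimality. In particular, $P$ divides the numerator of $P\circ A^{\circ q}$. Thus, $A^{\circ q}$ takes local solutions of $P=0$ to solutions.

Choose a very general point $t_0\in R$, with local parameter $\tau=t-t(t_0)$. The specializations of the $A_i$ at $t_0$ are non-special. By Theorem \ref{R}, we can choose for each of them a repelling cycle, avoiding $\infty$ and the critical orbits, so that the $N$ exponents are distinct. Renumbering, we assume that the first exponent is the largest. Let $Q_i\subset\C$ be the infinite set of iterated preimages of the $i$th cycle. Every $a\in Q_1$ extends to a holomorphic family $a(\tau)$ of preperiodic points of $A_1$.

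Let $H$ be the complex variety of jets of orders $r_i+1$, over a Zariski open subset of $R$, defined by
$$P=P'=0,\qquad\partial P/\partial X_1^{(r_1)}\neq0.$$
It is irreducible, and it dominates $R\times\X$ because $P$ involves a derivative. The jets of almost all terms of our progression lie generically in $H$. By the first paragraph, the functions $t,X_1,X_1'$ are therefore algebraically independent on $H$. Hence, for all but finitely many $a\in Q_1$, the fiber of $H$ over $(t_0,a)$ has a component that dominates the space of $X_2,\dots,X_N$ and on which $X_1'$ is not constant. This component contains a point with $X_1'\neq a'(0)$ and $X_i\in Q_i$ for all $i$.

Choose holomorphic germs $\xi_2,\dots,\xi_N$ with the jets prescribed by this point and with very general higher Taylor coefficients. Then they avoid any given countable set of non-trivial differential equations. Find $\xi_1$ from the equation $P(\xi)=0$ and the prescribed initial values. Replacing $q$ by a multiple and $\xi$ by an iterate, we may assume that $\xi_i(0)$ is a point of the $i$th cycle, fixed by $A_i^{\circ q}$. The Koenigs theorem with a parameter gives
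$$\xi_{i,s}(\tau):=A_i^{\circ qs}(\xi_i)=\Pi_i\bigl(\tau,\lambda_i(\tau)^s\zeta_i(\tau)\bigr)$$
for holomorphic germs $\Pi_i,\lambda_i,\zeta_i$. By construction, $\zeta_i(0)=0$ and $\zeta_1'(0)\neq0$, and the numbers $\mu_i=\lambda_i(0)$ satisfy $|\mu_1|>|\mu_i|>1$ for $i\geq2$. Set $\tau=\eps_sz$, where $\eps_s=\mu_1^{-s}$. Then near the origin
\begin{equation}\label{poi}\xi_{1,s}(\eps_sz)\to\mathcal P(z)=\Pi_1(0,\zeta_1'(0)z),\end{equation}
and $\mathcal P$ is a Poincar\'e function.

Write $P=\sum_jG_jM_j$, where the $M_j$ are distinct monomials in $X_1$ and its derivatives, and the $G_j\neq0$ do not involve $X_1$. Fix $j$, and let $f_s(\tau)=G_j(\xi_{2,s},\dots,\xi_{N,s})$. By the choice of $\xi$, we have $f_s\not\equiv0$. We claim that along a subsequence suitable constant multiples of $f_s(\eps_sz)$ converge coefficientwise to a non-zero polynomial.

Put $b_s=(1,s,\mu_2^s,\dots,\mu_N^s)$, so that $\eps_sb_s\to0$. For $i\geq2$, the germ $\xi_{i,s}$ is the value at $\tau b_s$ of a power series that does not depend on $s$. Hence $f_s(\tau)=\langle c_s,\Theta(\tau b_s)\rangle$ for a fixed vector $\Theta$ of power series and some constant vectors $c_s$. The coefficient of $z^m$ in $f_s(\eps_sz)$ is $\langle c_s,\Theta_m(\eps_sb_s)\rangle$, where $\Theta_m$ is the homogeneous part of degree $m$. By the Hilbert basis theorem, there is $m_0$ such that every $\Theta_m$ with $m>m_0$ is a combination of $\Theta_0,\dots,\Theta_{m_0}$ whose coefficients are forms of positive degree. So each later coefficient is negligible compared with the largest of the first $m_0+1$ coefficients. This proves the claim.

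Now substitute $\tau=\eps_sz$ in the identity $P(\xi_{1,s},\dots,\xi_{N,s})=0$. By \eqref{poi} and the claim, its $j$th term has the form $\gamma_{j,s}(p_j(z)M_j(\mathcal P)+o(1))$, where $\gamma_{j,s}\in\C^*$ and $p_j$ is a non-zero polynomial. Dividing by the largest $|\gamma_{j,s}|$ and passing to the limit along a subsequence, we obtain a non-trivial algebraic differential equation for $\mathcal P$. This contradicts Theorem \ref{R}. \qed

\section{Zeros of polynomials along orbits}\label{s4}

In this section and the next, we assume that every exceptional point of every $A_i$ is $\infty$. This can be achieved by a conjugation over $K$. We regard $x_n$ as a section of $R\times\X\to R$.

Both proofs below use an auxiliary differential polynomial evaluated at $u=x_{n-k}$. Its degree in the derivatives is large but independent of $k$. By \eqref{ht}, the contribution of the derivatives to the height is then negligible for large $k$.

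\subsection{The number of special points}

\begin{proposition}\label{cnt}
The following sequences of subsets of $R$ are small:
\begin{enumerate}
\item the sets of points over which $x_n$ meets a fixed closed subset of $R\times\X$ of codimension at least two;
\item the sets of points over which $x_n$ meets the divisor $F=0$ with multiplicity at least two, where $F$ is as in Theorem {\rm\ref{t3}(2)}.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $k$ we define two coprime polynomials $G_1,G_2\in K[X,X']$, of degree at most $cd_i^k$ in $X_i$ and at most one in $X'$, where the integer $c$ does not depend on $k$. In case (1), we choose two coprime multihomogeneous forms over $K$ vanishing on the generic fiber of the given subset, compose them with the finite map $A^{\circ k}$, and dehomogenize. In case (2), $G_1$ is the numerator of $F\circ A^{\circ k}$, and $G_2=G_1'$. Here $G_1$ is squarefree, since $A^{\circ k}$ is branched only along fibers of the coordinate projections. An irreducible polynomial in $K[X]$ does not divide its total derivative, so $G_1$ and $G_2$ are coprime.

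Put $u=x_{n-k}$. Apart from boundedly many points and the poles of $u$, the points to be counted are common zeros of $G_1(u)$ and $G_2(u)$.

Fix $m\geq2$ and set $L=\lceil2N\sqrt m\,\rceil$. Let $\mathcal V_M$ be the $K$-space of polynomials in $X,X',\dots,X^{(m)}$ of degree less than $Lcd_i^k$ in $X_i$ and of total degree at most $M$ in the derivatives. Let $D$ be the derivation that extends $d/dt$ and is defined by
$$DX^{(j)}=X^{(j+1)}\quad(j<m),\qquad DX^{(m)}=0.$$
Then $D^j\mathcal V_M\subset\mathcal V_{M+m}$ for $j<m$. Let $J$ be the ideal $(G_1,G_2)$. The multiples of $G_1$ and those of $G_2$ in $\mathcal V_{M+m}$ intersect in the multiples of $G_1G_2$. Let $\alpha_i,\beta_i\leq1/L$ be the degrees of $G_1,G_2$ in $X_i$ divided by $Lcd_i^k$. Then the codimension of $J\cap\mathcal V_{M+m}$ in $\mathcal V_{M+m}$, divided by $\dim\mathcal V_M$, is at most
$$1-\prod_i(1-\alpha_i)-\prod_i(1-\beta_i)+\prod_i(1-\alpha_i-\beta_i)+o(1)\leq\frac{N^2}{L^2}+o(1),$$
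where $o(1)\to0$ as $M\to\infty$, uniformly in $k$. We fix $M=M(m)$ for which this ratio is less than $1/m$. On the subspace where $P,\dots,D^{j-1}P\in J$, the map $P\mapsto D^jP\bmod J$ is $K$-linear. Therefore, there exists a non-zero $P\in\mathcal V_M$ with
\begin{equation}\label{aux}D^jP\in J,\qquad0\leq j<m.\end{equation}

Let $v$ be a common zero of $G_1(u)$ and $G_2(u)$ at which $u$ is regular. Discarding a finite set independent of $n$, we may assume that $\tau=t-t(v)$ is a local parameter and that all coefficients in the relations \eqref{aux} are regular at $v$. We claim that $v(P(u))\geq m$. For small $s$, let $p_s(\tau)$ be the Taylor polynomial of $u$ of degree $m$ at $\tau=s$. Then $p_s(0)-u(0)$ and $p_s'(0)-u'(0)$ are $O(s^m)$, so $G_1(p_s)$ and $G_2(p_s)$ are $O(s^m)$ at $\tau=0$. Put $\Phi_s=P(p_s)$. Since $p_s^{(m+1)}=0$, we have $\Phi_s^{(j)}=(D^jP)(p_s)$. Thus $\Phi_s^{(j)}(0)=O(s^m)$ for $j<m$, and Taylor's formula gives
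$$P(u)(s)=\Phi_s(s)=O(s^m).$$

By Theorem \ref{gen}, $P(u)\neq0$ for large $n$. Moreover,
$$h(P(u))\leq\sum_i\bigl(Lcd_i^k+(m+1)M\bigr)h(u_i)+O(1).$$
The number of our points is at most $h(P(u))/m+\sum_ih(u_i)+O(1)$. By \eqref{ht}, the upper limit of its ratio to $d^n$ is at most
$$NC_0\left(\frac{Lc}m+(2M+1)2^{-k}\right).$$
It remains to let first $k$ and then $m$ tend to infinity.
\end{proof}

\subsection{Multiplicities}
For a non-zero Laurent polynomial $F=\sum c_\alpha X^\alpha$ over $K$, we measure the cancellation in $F(x_n)$ at $v$ by
$$\kappa_{v,n}(F)=v(F(x_n))-\min_\alpha v(c_\alpha x_n^\alpha)\geq0.$$

\begin{proposition}\label{can}
If $S_n$ is small, then $\sum_{v\in S_n}\kappa_{v,n}(F)=o(d^n)$.
\end{proposition}

\begin{proof}
We use induction on the number of terms of $F$. Points at which the minimum is attained only once contribute nothing. Splitting the rest of $S_n$ into boundedly many parts, we may assume that the minimum is attained at two fixed terms. After division by the first of them, all terms have order at least zero on $S_n$. The second has order zero and involves, say, $X_1$. The polynomial $F_1=X_1\partial F/\partial X_1$ has fewer terms than $F$, and the minimal order of its terms is zero. By induction,
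\begin{equation}\label{ind}\sum_{v\in S_n}v(F_1(x_n))=o(d^n).\end{equation}
We must prove the same estimate for $F$.

Fix $k$ and put $u=x_{n-k}$. Consider the differential field $K(Z_i,L_{i,j})$, where
$$Z_i'=Z_iL_{i,0},\qquad L_{i,j}'=L_{i,j+1},\qquad1\leq i\leq N,\quad j\geq0.$$
We set $X_i=A_i^{\circ k}(Z_i)$. By Theorem \ref{gen}, every non-zero element $\varphi$ of this field has a non-zero value $\varphi(u)\in K$ for large $n$. Let $\mathcal O$ be the ring of all $\varphi$ such that
$$\sum_{v\in S_n}v(\varphi(u))^-=o(d^n).$$
Since $S_n$ is small, $\mathcal O$ contains every logarithmic derivative $\varphi'/\varphi$. Thus $\mathcal O$ and its ideal $F\mathcal O$ are closed under differentiation.

Let $\mathcal B$ be the $K$-algebra generated by the terms of $F$, by $1/F_1$, by the $L_{i,j}$ with $i\geq2$, and by all $\rho\in K(Z_i)$, $1\leq i\leq N$, having no pole at an exceptional point of $A_i$. By \eqref{ind} and Lemma \ref{one}, $\mathcal B\subset\mathcal O$. On functions not involving the $L_{1,j}$, the derivation has the form
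$$\partial_0+L_{1,0}\,\partial_1,\qquad\text{where}\quad\partial_1=Z_1\frac\partial{\partial Z_1}$$
and $\partial_0$ acts on the coefficients and on the variables with $i\geq2$. If $A_i$ is a polynomial, the functions $Z_iX_i^{-1}\partial X_i/\partial Z_i$ and $X_i^{-1}\partial X_i/\partial t$ are regular at $Z_i=\infty$, and the first does not vanish there. It follows that $\partial_0$ and $\partial_1$ preserve $\mathcal B$, and that $\partial_1F=F_1\cdot\partial_1X_1/X_1$ is a unit of $\mathcal B$. Define elements of $\mathcal B$ by
$$\varrho_0=-\partial_0F/\partial_1F,\qquad\varrho_{j+1}=(\partial_0+\varrho_0\partial_1)\varrho_j.$$
We have $L_{1,0}-\varrho_0=F'/\partial_1F$ and
$$L_{1,j+1}-\varrho_{j+1}=(L_{1,j}-\varrho_j)'+(L_{1,0}-\varrho_0)\,\partial_1\varrho_j.$$
Therefore,
\begin{equation}\label{con}L_{1,j}\equiv\varrho_j\pmod{F\mathcal O},\qquad j\geq0.\end{equation}

Given $\eps>0$, we look for a non-zero polynomial $P$ in the $Z_i$ and the $L_{i,j}$, $0\leq j\leq N$, which vanishes identically after the substitution $L_{1,j}=\varrho_j$. We require $P$ to have degree at most $\eps d_i^k$ in $Z_i$ and at most $M$ in each $L_{i,j}$. The number of unknown coefficients is at least
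$$\eps^NM^{N(N+1)}\prod_id_i^k.$$
The functions $\varrho_0,\dots,\varrho_N$ are polynomials of bounded degree in the $(N-1)(N+1)$ variables $L_{i,j}$ with $i\geq2$, $j\leq N$. Their coefficients are rational functions whose numerators and common denominator have degree $O(d_i^k)$ in $Z_i$. Hence the number of linear equations is
$$O\Bigl(M^{N+(N-1)(N+1)}\prod_id_i^k\Bigr)=O\Bigl(M^{N(N+1)-1}\prod_id_i^k\Bigr),$$
with a constant independent of $k$. So $P$ exists for some $M=M(\eps)$ independent of $k$.

By \eqref{con}, $P=F\sum_\beta\varphi_\beta Z^\beta$, where $\varphi_\beta\in\mathcal O$ and $0\leq\beta_i\leq\eps d_i^k$. As $P(u)\neq0$ for large $n$, we obtain
$$\sum_{v\in S_n}v(F(x_n))\leq h(P(u))+\eps\sum_id_i^kh(u_i)+o(d^n).$$
Since $h(L_{i,j}(u))\leq2(j+1)h(u_i)+O(1)$, inequality \eqref{ht} shows that the right side is at most $C(\eps+M2^{-k})d^n+o(d^n)$, where $C$ depends only on $N$ and $C_0$. Letting $k\to\infty$ and then $\eps\to0$ completes the proof.
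\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Proposition \ref{cnt}, the points contributing to either sum form a small sequence $S_n$. For any fixed term $c_\alpha X^\alpha$ of $F$, we have
$$v(F(x_n))^+\leq\kappa_{v,n}(F)+v(c_\alpha)^++\sum_i\alpha_i\,v(1/x_{i,n})^-.$$
The point $0$ is not exceptional for any $A_i$. Hence the sum of the right side over $S_n$ is $o(d^n)$, by Proposition \ref{can} and Lemma \ref{one}.
\end{proof}

\section{Curves $U(y)=x_n$ with components of low genus}\label{s5}

If $U$ is not Galois, transversality of $x_n$ to the branch divisor does not by itself force a given component of \eqref{cur} to ramify over $R$: the component might pass only through unramified sheets. We exclude this by using the moduli of the fibers of $Y$ over the last $N-1$ coordinates.

\subsection{Slow functions}
Let $Y$ be normal and irreducible over $K$, and let $U:Y\to\X$ be finite and surjective. Assume that for $n$ in an infinite set we are given points $y_n\in Y(K_n)$ such that
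\begin{equation}\label{low}U(y_n)=x_n,\qquad[K_n:K]=O(1),\qquad g(K_n)=o(d^n).\end{equation}
By Theorem \ref{gen}, every $f\in K(Y)$ is defined at $y_n$ for large $n$. We call $f$ {\it slow} if $h(f(y_n))=o(d^n)$. Slow functions form a subfield that contains $K$ and is algebraically closed in $K(Y)$.

Let $E_1$ be the algebraic closure of $K(X_2,\dots,X_N)$ in $K(Y)$, and let $E=\overline{E_1}$. Denote by $C$ the smooth projective curve over $E_1$ with function field $K(Y)$. We say that $\psi\in K(Y)$ is {\it canonical of weight $a\geq1$} if $\psi\,(dX_1/X_1)^a$ is a regular $a$-differential on $C$, and $w(\psi)\geq0$ for every valuation $w$ of $K(Y)$ that extends one of the following valuations of $K(\X)$:
\begin{enumerate}
\item[(V1)] the order along a prime divisor pulled back from the last $N-1$ factors;
\item[(V2)] a monomial valuation $\sum c_\alpha X^\alpha\mapsto\min_{c_\alpha\neq0}\langle\alpha,\mathbf w\rangle$, where $\mathbf w\in\Z^N$.
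\end{enumerate}

\begin{lemma}\label{mod}
If $g(C)\geq2$, then $C_E$ has a model $C^0$ over an algebraically closed field $E_0$, $K\subset E_0\subset E$, such that every element of $E_0(C^0)$ is algebraic over the field generated by the ratios of canonical functions of equal weight.
\end{lemma}

\begin{proof}
Over a finite Galois extension $E_2$ of $E_1$, the curve $C$ is obtained by base change from the generic fiber of a family of stable curves $\mathcal C\to T$. Here $T$ is smooth and projective over $K$, and generically finite over its image in the moduli space. The relative dualizing sheaf of such a family is big \cite[\S3]{chm}. Hence, for large $a$, the ratios of sections of its $a$th power generate $K(\mathcal C)$. We take for $C^0$ the geometric generic fiber of $\mathcal C$.

These sections are regular pluridifferentials on $C_{E_2}$. Since $T$ is projective, they are {\it integral} in the following sense: they extend to the stable model of $C$ at every discrete valuation, trivial on $K$, of every finite extension of $E_2$. By the uniqueness of stable models, their conjugates under $\Gal(E_2/E_1)$ are integral too. So are the elementary symmetric functions of the conjugates, which are defined over $E_1$. Thus every element of $K(\mathcal C)$ is algebraic over the field generated by the ratios of integral differentials of equal weight defined over $E_1$.

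It remains to check that if $\omega=\psi\,(dX_1/X_1)^a$ is such a differential, then $\psi$ is canonical. Let $w$ be a non-trivial valuation as in the definition. If $w$ is trivial on $E_1$, it corresponds to a zero or a pole of $X_1$ on $C$. There $dX_1/X_1$ has a simple pole, so $w(\psi)>0$.

Otherwise, after a finite extension of $E_1$, there is $\pi\in E_1^*$ such that $X_1/\pi$ is a $w$-unit whose residue is transcendental over the residue field of $E_1$. Namely, $\pi=1$ in case (V1), and $\pi$ is a root of a monomial in $X_2,\dots,X_N$ in case (V2). After a further extension, $w$ corresponds to a component of the special fiber of a semistable model dominating the stable one, and $\omega$ is regular on this model. As the residue characteristic is zero, $dX_1/X_1$ generates the dualizing sheaf at the generic point of the component. Hence $w(\psi)\geq0$.
\end{proof}

\begin{lemma}\label{slow}
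The ratio of two non-zero canonical functions $\psi_0,\psi_1$ of the same weight $a$ is slow.
\end{lemma}

\begin{proof}
For a place $\tilde v$ of $K_n$ over $v$, normalized so that it extends $v$, put
$$m(\tilde v)=-\min\{\tilde v(\psi_0(y_n)),\tilde v(\psi_1(y_n))\}.$$
The height of $(\psi_1/\psi_0)(y_n)$ is the sum over $v\in R$ of the averages of $m(\tilde v)$, weighted by the local degrees.

Let $\mathcal Y$ be the normalization of $R\times\X$ in $K(Y)$. Let $\Delta$ be the union of its branch divisor and the divisors $X_1=0$ and $X_1=\infty$. Enlarging $K$, which does not affect the assertion, we may assume that the components of $\Delta$ involving only the variable $X_1$ are given by $X_1=c_j$, $c_j\in\P^1(K)$. Let $S_n$ consist of
\begin{itemize}
\item a sufficiently large fixed finite subset of $R$, and the branch points of $K_n/K$;
\item the points over which $x_n$ meets the singular locus of $\Delta$;
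\item the points over which $x_n$ is tangent to a component of $\Delta$ involving at least two variables.
\end{itemize}
This sequence is small, by \eqref{low}, the Riemann--Hurwitz formula, and Proposition \ref{cnt}.

Write the coefficients of the characteristic polynomials of $\psi_0$ and $\psi_1$ over $K(\X)$ as $F_j/F$, with a common denominator $F$. By (V2), the Newton polytope of each $F_j$ is contained in that of $F$. Hence $m(\tilde v)\leq\kappa_{v,n}(F)+O(1)$, where the last term vanishes outside a fixed finite set. By Proposition \ref{can}, the contribution of $S_n$ to the height is at most $o(d^n)$.

Now let $v\notin S_n$. If $x_n$ does not meet $\Delta$ over $v$, then $m(\tilde v)\leq0$. Otherwise, $x_n$ meets one component of $\Delta$ at a smooth point, with some multiplicity $\lambda$. Near $y_n(\tilde v)$, the covering $\mathcal Y$ is obtained by extracting an $e$th root of a local equation of $\Delta$. As $K_n/K$ is unramified at $v$, the point $y_n$ meets the reduced preimage of $\Delta$ with an integer multiplicity $\mu\geq1$, and $\lambda=e\mu$. There are three cases.
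\begin{itemize}
\item The component does not involve $X_1$. Then $m(\tilde v)\leq0$ by (V1).
\item It involves $X_1$ and another variable. Then $\lambda=e=1$, so $m(\tilde v)\leq0$.
\item It is $X_1=c_j$. The regularity of the differentials shows that $\psi_0,\psi_1$ have poles of order at most $a(e-1)$ along the preimage, whence $m(\tilde v)\leq a(e-1)\mu\leq a(\lambda-1)$. If $c_j$ is $0$ or $\infty$, they even vanish to order at least $a$, whence $m(\tilde v)\leq-a=a(\lambda-1)-a\lambda$.
\end{itemize}
Since $\sum_v\lambda_v(x_{1,n},0)=\sum_v\lambda_v(x_{1,n},\infty)=h(x_{1,n})$, the points outside $S_n$ contribute at most
$$a\Bigl(\sum_j\sum_{v\in R}\bigl(\lambda_v(x_{1,n},c_j)-1\bigr)^+-2h(x_{1,n})+2|S_n|\Bigr).$$
By \eqref{Y}, this is at most $a\eps h(x_{1,n})+o(d^n)$ for every $\eps>0$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
We begin with the case where $\theta_A$ is the identity.

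\begin{proposition}\label{fac}
Assume that no $A_i$ is a generalized Latt\`es map, and that \eqref{low} holds with $g(K_n)=o(\delta^n)$. Then $U$ is a compositional left factor of an iterate of $A$.
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. We may assume that $d_1=d$.

The point $(y_n,x_{n-m})$ lies on the fiber product of $U$ and $A^{\circ m}$. Passing to a diagonal subsequence, we find normalized components $Y_m$ of these fiber products such that
$$K(Y)=K(Y_0)\subset K(Y_1)\subset K(Y_2)\subset\cdots$$
and, for each $m$, almost all the points $(y_n,x_{n-m})$ lie on $Y_m$. The previous subsection applies to each $Y_m$. Let $\mathcal L$ be the field of slow functions in the union of the $K(Y_m)$.

Let $\xi_m\in K(Y_m)$ be the first coordinate of the projection $Y_m\to\X$, so that $\xi_0=X_1$ and $\xi_m=A_1(\xi_{m+1})$. Let $C_m$ be the curve over $E$ with function field $E\cdot K(Y_m)$. It is a component of the fiber product of $\xi_0:C_0\to\P^1$ and $A_1^{\circ m}$. The degrees of the $\xi_m$ on $C_m$ do not increase, and the genera $g(C_m)$ do not decrease. We are free to replace $Y$ by any $Y_m$. So we may assume that all $\xi_m$ have the same degree $e$, which means that these fiber products are irreducible.

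We claim that $g(C_m)\leq1$ for all $m$. If not, we may assume that $g(C_0)\geq2$. Let $E_0$ be the field of elements of $E$ that are algebraic over $\mathcal L$. By Lemmas \ref{mod} and \ref{slow}, each $C_m$ has a model $C_m^0$ over $E_0$ all of whose functions are algebraic over $\mathcal L$. By the de Franchis theorem, the maps $C_{m+1}\to C_m$ are defined over $E_0$.

Let $\eta$ be a derivation of $E$ over $E_0$. Extend it to all the fields $E(C_m)$ by letting it vanish on $E_0(C_m^0)$. It preserves the local rings of $C_m$, so $\eta(\xi_m)\,\partial/\partial\xi_m$ is a regular section of $\xi_m^*T_{\P^1}$. Since $\eta$ vanishes on $K$,
$$\eta(\xi_0)=\frac{dA_1^{\circ m}}{dz}(\xi_m)\,\eta(\xi_m).$$
Suppose that $\eta(\xi_0)\neq0$. Taking norms, we obtain non-zero sections $\sigma_m$ of $T_{\P^1}^{\otimes e}$, each with $2e$ zeros. Put $\beta_m(z)=1-\ord_z(\sigma_m)/e$. Then $\beta_m\leq1$, and the last identity gives
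$$\beta_{m+j}(z)=\deg_zA_1^{\circ j}\cdot\beta_m(A_1^{\circ j}(z)).$$

If $c$ is not exceptional, then for large $j$ it has more than $2e$ preimages under $A_1^{\circ j}$, and $\beta_{m+j}=1$ at one of them. Hence $1/\beta_m(c)$ is a positive integer for every $m$. Applying this to the preimages of $c$, we see that all local degrees of iterates over $c$ divide $1/\beta_0(c)$. If $c$ is exceptional, then $d^j\beta_0(c)\leq1$ for all $j$, so $\beta_0(c)\leq0$. In either case $\beta_0(c)\leq1/\nu^*(c)$, and
$$\sum_c\left(1-\frac1{\nu^*(c)}\right)\leq\sum_c\bigl(1-\beta_0(c)\bigr)=2.$$
This contradicts \eqref{hyp}. Thus $\eta(X_1)=0$ for every $\eta$. Therefore $X_1$ is algebraic over $E_0(C_0^0)$, hence over $\mathcal L$, and so it is slow. But $h(x_{1,n})\asymp d^n$. This proves the claim.

By Theorem \ref{P}(2), $\xi_0$ is a compositional left factor of some $A_1^{\circ m}$. The corresponding fiber product has a component of degree one and is irreducible, so $e=1$. This means that $K(Y)=E_1(X_1)$. The field $E_1$ defines a finite covering of $(\P^1)^{N-1}$, to which the induction hypothesis applies. We obtain a rational map $V$ over $\overline K$ with $U\circ V=A^{\circ l}$. Since $U$ is finite and $\X$ is normal, $V$ is a morphism.
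\end{proof}

We now prove Theorem \ref{t1}. Let $B=(B_1,\dots,B_N)$ be given by Theorem \ref{P}(1), so that $A\circ\theta_A=\theta_A\circ B$. Choose $z_0$ with $\theta_A(z_0)=x_0$, and put $z_n=B^{\circ n}(z_0)$. These objects are defined over a finite extension $K'$ of $K$, over which the pair $(B,z_0)$ is admissible.

If $A^{\circ l}\circ\theta_A=U\circ V$, then the points $V(z_{n-l})$ lie over $x_n$. They are defined over a fixed finite extension of $K$, so $g_n$ is bounded.

Suppose, on the other hand, that $g_n=o(\delta^n)$ along a subsequence, and let $y_n$ be points realizing $g_n$. The fields $K'(y_n)$ have genus $O(g_n+1)$. Infinitely many of the points $(y_n,z_n)$ lie on one component of the fiber product of $U$ and $\theta_A$. By Theorem \ref{gen}, this component dominates $\X$, and almost all of these points lift to its normalization $Y'$. By Proposition \ref{fac}, the projection $Y'\to\X$ is a compositional left factor of some $B^{\circ l}$. Hence $U$ is a compositional left factor of $\theta_A\circ B^{\circ l}=A^{\circ l}\circ\theta_A$. \qed

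\section{Arithmetic of orbits}

\subsection{Proofs of Theorem \ref{t2} and Corollary \ref{c1}}
Any countable amount of data over $K$ is defined over a function field whose constant field embeds in $\C$. We may therefore apply Theorems \ref{t1} and \ref{gen} to admissible pairs over $K$.

We first reduce to the case where (iii) holds. Splitting the indices into arithmetic progressions and discarding finitely many of them, we may assume that the Zariski closure $Z$ of the orbit is geometrically irreducible and invariant. By (ii), its coordinate projections are dominant. By the theorem of Medvedev and Scanlon (\cite{ms}, in the form given in \cite[Lemma 4.2]{bgt}), such a subvariety is a product of invariant curves lying in disjoint groups of coordinates.

These curves are defined over $K$ and have infinitely many $K$-points. Their normalizations carry endomorphisms of degree at least two, and cannot have genus one because the $A_i$ are not Latt\`es maps. So they are isomorphic to $\P^1$ over $K$. The induced endomorphisms are semiconjugate to some of the $A_i$, and hence are non-special. After a few steps, the orbit lifts to an admissible orbit on the normalization of $Z$. Pulling back $U$, we may thus assume that $(A,x_0)$ is admissible.

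By Theorem \ref{gen}, subvarieties of $Y$ of dimension less than $N$ contribute finitely many indices to \eqref{ret}. We may therefore assume that $Y$ is normal and geometrically irreducible and that $U$ is surjective. We argue by induction on $\deg U$. Let $U_m:Y_m\to\X$ be the pullback of $U$ by $A^{\circ m}$. For $n\geq m$, we have $x_n\in U(Y(K))$ if and only if $x_{n-m}\in U_m(Y_m(K))$. If some $Y_m$ is geometrically reducible, the induction hypothesis applies to those of its geometric components that are defined over $K$. The others contribute finitely many indices.

Assume, then, that all $Y_m$ are geometrically irreducible and that the set \eqref{ret} is infinite. By Theorem \ref{t1}, $U$ is a compositional left factor of $A^{\circ l}\circ\theta$, where $\theta=\theta_A$. Replacing $Y$ by $Y_l$, we may assume that the finite set $\mathcal V$ of morphisms $V$ with $U\circ V=\theta$ is not empty. If no $A_i$ is a generalized Latt\`es map, then $\deg U=1$, and \eqref{ret} contains all large $n$. This proves the second assertion of the theorem.

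In general, let $B$ and $z_n$ be as at the end of Section \ref{s5}. Choose a finite Galois extension $K'/K$ over which $\theta$, its deck transformations, $B$, $z_0$, and all elements of $\mathcal V$ are defined. As $\theta$ is Galois,
$$U^{-1}(x_n)=\{V(z_n):V\in\mathcal V\}.$$
Let $\sigma\in\Gal(K'/K)$. The orbifolds defining $\theta$ are determined by $A$, so $\theta^\sigma$ differs from $\theta$ by an automorphism of the source. Since $\theta^\sigma(\sigma z_n)=x_n=\theta(z_n)$, there is an automorphism $\gamma_{n,\sigma}$ of $\X$ such that
$$\theta^\sigma\circ\gamma_{n,\sigma}=\theta,\qquad\sigma z_n=\gamma_{n,\sigma}(z_n).$$
These automorphisms range over a finite set.

By Theorem \ref{gen}, for large $n$ two morphisms from a fixed finite list agree at $z_n$ only if they are equal. Applying $\sigma$ to the equality $z_{n+1}=B(z_n)$, we therefore obtain
$$\gamma_{n+1,\sigma}\circ B=B^\sigma\circ\gamma_{n,\sigma}.$$
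Thus the collection $(\gamma_{n,\sigma})_\sigma$ determines the next one, and these collections are eventually periodic in $n$. For the same reason, for large $n$ the point $V(z_n)$ is defined over $K$ if and only if $V^\sigma\circ\gamma_{n,\sigma}=V$ for all $\sigma$. Hence the set \eqref{ret} is eventually periodic. This proves Theorem \ref{t2}.

To deduce Corollary \ref{c1}, we first remove the preperiodic coordinates, by passing to arithmetic progressions and restricting $U$. Each remaining pair $(A_i,x_{i,0})$ is conjugate to a pair defined over the field generated by the cross-ratios of the points of its orbit. So one of these cross-ratios, say $j_i$, is transcendental. Choose a subfield $k\subset K$ such that $K/k$ has transcendence degree one and no $j_i$ is algebraic over $k$. For instance, one may generate $k$ by general rational linear combinations of a transcendence basis. Then no pair $(A_i,x_{i,0})$ is isotrivial over $k$. Condition (ii) holds by \cite{bak}, and Theorem \ref{t2} applies. \qed

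\subsection{Examples}
Let $K=\C(t)$, and take
$$A=(z^2+1,\ z^2+t),\qquad x_0=(t,0),\qquad Y:\ y^2=X_1+X_2.$$
Both functions have infinite critical orbits, so they are non-special. The polynomials $x_{1,n}$ and $x_{2,n}$ have degrees $2^n$ and $2^{n-1}$. The orbit is Zariski dense. Indeed, a periodic curve with dominant projections would make a power of a fixed point multiplier of $z^2+t$ equal to a power of a multiplier of $z^2+1$, and the former is not constant.

The branch curve $X_1+X_2=0$ is not a fiber of a coordinate projection, so the second alternative of Theorem \ref{t1} holds. More precisely, by Theorem \ref{t3} the polynomial $x_{1,n}+x_{2,n}$ has $(1+o(1))2^n$ simple roots, whence $g_n=(1+o(1))2^{n-1}$.

The covering $\theta_A$ cannot be omitted. Let $K=\Q(t)$, and take
$$A=\bigl(z(z+1)^2,\ 2z(z+1)^4\bigr),\qquad x_0=(t,t),\qquad Y:\ y^2=X_1X_2.$$
The orbits of the critical points $-1/3$ and $-1/5$ are unbounded $3$-adically and $5$-adically, respectively, so these generalized Latt\`es maps are non-special. The orbit of $x_0$ is dense because the degrees are different. The product $x_{1,n}x_{2,n}$ equals $2^n$ times a square. Hence $g_n=0$ for all $n$, while \eqref{ret} is the set of even numbers.

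\end{document}
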